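\documentclass{amsart}

\usepackage{amssymb}

\title{A Short Proof of the Size Condition for Diameter Two Orientable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{abstract}
Cochran, Czabarka, Dankelmann and Sz\'ekely [Graphs Combin.\ 37(2) (2021), 527--544] settled a conjecture of Koh and Tay by showing that $\binom{n}{2}-n+5$ edges force a simple graph on $n\geq 5$ vertices to have an orientation of diameter two. We give a short, self-contained proof of their theorem. It uses one reduction, one edge count and one explicit orientation. No computer search is needed, and small graphs require no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the orientation of dense graphs so that all distances are small. An {\em orientation} of a graph replaces each edge by an arc with the same ends. The {\em distance} $d(u,v)$ in a digraph is the length of a shortest directed path from $u$ to $v$, or $\infty$ if none exists, and the {\em diameter} is the maximum distance over all ordered pairs of vertices. By a theorem of Robbins \cite{Rob}, the connected graphs that can be oriented with finite diameter are those without a bridge. Chv\'atal and Thomassen \cite{ChvTho} proved that such a graph of diameter $d$ can be oriented with diameter at most $2d^2+2d$. A recent preprint of Ai et al.\ \cite{Ai} lowers this to $\lceil d^2/2\rceil+d+18$, which is optimal apart from the additive constant.

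Recognizing the graphs that have an orientation of diameter two is NP-complete \cite{ChvTho}, so attention has turned to sufficient conditions. Koh and Tan \cite{KohTan} gave one for complete multipartite graphs, based on pairing up the partite sets. Czabarka, Dankelmann and Sz\'ekely \cite{CDS} gave one in terms of minimum degree.

The condition considered here is on the size. Koh and Tay \cite{KohTay} noticed that $\binom n2-n+4$ edges are not enough when $n\geq5$. To see this, delete $n-4$ edges at one vertex $v$ of $K_n$, and suppose that what remains has an orientation of diameter two. Reversing all arcs if necessary, we can assume that $v$ has a single out-neighbor $u$. Then $u$ must send an arc to each of the other $n-2$ vertices, so $v$ is the only in-neighbor of $u$. But now a non-neighbor of $v$ cannot reach $u$ in two steps. Koh and Tay conjectured that one more edge always suffices, and this was proved by Cochran, Czabarka, Dankelmann and Sz\'ekely.

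\begin{theorem}[\cite{CCDS}]\label{thm:main}
If a simple graph $G$ has $n\geq 5$ vertices and at least $\binom n2-n+5$ edges, then some orientation of $G$ has diameter two.
\end{theorem}

The only earlier proof known to us is that of \cite{CCDS}; our comparisons and lemma numbers refer to its arXiv version. That proof has eighteen lemmata. It uses two reductions to classify the components of the complement of a minimal counterexample, and then excludes paths, complete graphs, two kinds of dumbbells and the $5$-cycle with the help of a list of orientable graphs. Five graphs on the list are oriented by computer. The proof given here has four lemmata and needs neither the classification nor the list.

Several ideas come from \cite{CCDS}. Besides the general setting, these are the identification of three independent vertices (Lemmata 4.2 and 4.3 there), the choice of two tree components of equal order (Lemmata 3.4 and 5.1), the orientation of a matching against the other edges between two sets (Lemma 3.2), and the cyclic orientation of four sets (Lemma 3.3). The saving comes from a more flexible orientation: a component of the complement may be cut between two of the four sets, and one or two vertices are set aside and oriented differently. As a result, all we need to know about the components is a linear lower bound on their size.

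The paper is organized as follows. In Section~\ref{sec:orientation} we construct the orientation. In Section~\ref{sec:properties} we show that, in the complement of a minimal counterexample, a component of order $s$ has at least $2s-5$ edges. In Section~\ref{sec:main} we deduce from this bound that the construction applies.

\section{Notation}

We write $n(H)$ and $m(H)$ for the order and size of a graph $H$, and $H[W]$ for its subgraph induced by $W$. Following \cite{CCDS}, we call the edges of $G$ {\em red} and the edges of its complement {\em blue}, and we put $R=G$, $B=\overline G$ and $V=V(G)$. The hypothesis of Theorem~\ref{thm:main} then reads
\[
m(B)\leq n-5,
\]
an inequality which itself forces $n\geq5$. Unless stated otherwise, {\em component} means component of $B$, and we use the same letter for a component and its vertex set. Vertices in different components are always joined by a red edge.

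For disjoint sets $X,Y\subseteq V$, the instruction $X\to Y$ means that every red edge between $X$ and $Y$ is directed towards $Y$. Braces around single vertices are omitted. No orientation has diameter one, so it is enough to find orientations in which all distances are at most two.

\begin{definition}
A sequence of distinct vertices is {\em grouped} if, whenever two of its terms lie in the same component, all terms between them lie in that component too.
\end{definition}

We will twice use the inequality
\begin{equation}\label{eq:binom}
\binom s2\geq 2s-3,
\end{equation}
which holds for all positive integers $s$ because $(s-2)(s-3)\geq0$.

\section{A sufficient condition for a diameter two orientation}
\label{sec:orientation}

We first orient the red edges on two sets of equal cardinality so that distances within each set are at most two. We then combine two such pairs of sets with one or two further vertices.

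\begin{lemma}\label{lem:pair}
Let $x_1,\ldots,x_k,y_1,\ldots,y_k$ be a grouped sequence in which $x_i$ and $y_i$ lie in different components for every $i$. Put $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_k\}$. Then $R[X\cup Y]$ has an orientation in which
\begin{enumerate}
\item[{\rm (a)}] $x_i\to y_i$ for every $i$, and all other red edges between $X$ and $Y$ are directed towards $X$;
\item[{\rm (b)}] $d(x_i,x_j)\leq2$ and $d(y_i,y_j)\leq2$ for all $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges $x_iy_i$ are red by hypothesis. Orient the red edges between $X$ and $Y$ as in (a). Direct each red edge inside $X$ or inside $Y$ from the smaller index to the larger.

Let $i\neq j$. If $y_ix_j$ is red, then $x_i\to y_i\to x_j$ and $y_i\to x_j\to y_j$ are the required paths. If $y_ix_j$ is blue, then $x_j$ and $y_i$ lie in one component, and this component contains neither $x_i$ nor $y_j$. Hence $x_ix_j$ and $y_iy_j$ are red. Since the sequence is grouped, $x_i$ does not stand between $x_j$ and $y_i$, so $i<j$. Thus $x_i\to x_j$ and $y_i\to y_j$ are arcs.
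\end{proof}

\begin{lemma}\label{lem:orientation}
Let $T$ and $U$ be distinct components of equal order. Suppose that the remaining vertices can be arranged in a grouped sequence that starts with a set $S$ of one or two vertices and continues with $x_1,\ldots,x_k,y_1,\ldots,y_k$, where $k\geq1$, so that
\begin{enumerate}
\item[{\rm (i)}] $x_i$ and $y_i$ lie in different components for every $i$, and
\item[{\rm (ii)}] every vertex of $S$ has a red neighbor among $x_1,\ldots,x_k$.
\end{enumerate}
Then $R$ has an orientation of diameter two.
\end{lemma}

\begin{proof}
Define $X$ and $Y$ as before, and let $T=\{t_1,\ldots,t_\ell\}$ and $U=\{u_1,\ldots,u_\ell\}$. Write $S=\{q\}$ or $S=\{p,q\}$; in the first case, ignore every mention of $p$ below. By (ii) we can choose red neighbors $p',q'\in X$ of $p$ and $q$, respectively. No component meets both $S$ and $Y$, since it would then contain $x_1$ and $y_1$. In particular, all edges between $S$ and $Y$ are red. So are all edges with exactly one end in $T$ or exactly one end in $U$.

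Apply Lemma~\ref{lem:pair} to the sequences $x_1,\ldots,x_k,y_1,\ldots,y_k$ and $t_1,\ldots,t_\ell,u_1,\ldots,u_\ell$. This orients $R[X\cup Y]$ and $R[T\cup U]$, with $x_i\to y_i$ and $t_i\to u_i$ for all $i$. Next orient
\[
T\to X\to U\to Y\to T
\qquad\text{and}\qquad
T\cup U\to q\to X\cup Y\to p\to T\cup U .
\]
If $pq$ is red, direct it arbitrarily.

The table below gives a path of length at most two from each vertex (row) to each other vertex (column). An arrow stands for a single arc, a vertex is the middle vertex of a path of length two, and (b) refers to Lemma~\ref{lem:pair}(b).
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
    & t_j & x_j & u_j & y_j & q & p\\ \hline
t_i & \text{(b)} & \to & x_1 & u_i & \to & p'\\
x_i & y_i & \text{(b)} & \to & u_1 & u_1 & y_i\\
u_i & y_1 & \ast & \text{(b)} & \to & \to & y_1\\
y_i & \to & t_1 & t_j & \text{(b)} & t_1 & \to\\
q   & y_1 & \ast & q' & \to & & y_1\\
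p   & \to & t_1 & \to & u_1 & t_1 &
\end{array}
\]
It remains to fill in the two entries marked $\ast$. If $qx_j$ is red, the path $u_i\to q\to x_j$ settles both. Suppose that $qx_j$ is blue. Then $q'=x_h$ for some $h\neq j$. Moreover, $x_j$ lies in the component of $q$, which does not meet $Y$. So $y_hx_j$ is red, and it is directed towards $x_j$ by Lemma~\ref{lem:pair}(a). This gives the paths $u_i\to y_h\to x_j$ and $q\to y_h\to x_j$.
\end{proof}

\section{Properties of $B$}
\label{sec:properties}

By a {\em minimal counterexample} we mean a counterexample to Theorem~\ref{thm:main} with the fewest vertices. The first lemma of this section is a special case of \cite[Lemma 4.2]{CCDS}, and we include its proof. The second turns it into an edge count.

\begin{lemma}\label{lem:triple}
In a minimal counterexample, $B$ has no three independent vertices $z_0,z_1,z_2$ such that $z_0$ shares a blue neighbor with each of $z_1$ and $z_2$.
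\end{lemma}

\begin{proof}
Suppose that $Z=\{z_0,z_1,z_2\}$ is such a set. For $i=1,2$ let $w_i$ be a common blue neighbor of $z_0$ and $z_i$; possibly $w_1=w_2$. Form $B^\star$ from $B$ by replacing $Z$ with one vertex $z$, adjacent to all vertices that have a blue neighbor in $Z$. The edges $z_1w_1$ and $z_2w_2$ merge with $z_0w_1$ and $z_0w_2$, respectively, so
\[
m(B^\star)\leq m(B)-2\leq n-7=n(B^\star)-5 .
\]
In particular $n(B^\star)\geq5$, and by minimality the complement $R^\star$ of $B^\star$ has an orientation of diameter two.

Keep this orientation on $R[V\setminus Z]$. For each edge $zv$ of $R^\star$ the three edges $z_iv$ are red; give them the direction of $zv$. Orient the red triangle on $Z$ cyclically, and all remaining red edges arbitrarily. Distances within $Z$ are then at most two. For any other pair of vertices, take a path of length at most two between their images in the orientation of $R^\star$. If it contains $z$, we may replace $z$ by whichever vertex of $Z$ we need. Hence $R$ has an orientation of diameter two, a contradiction.
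\end{proof}

\begin{lemma}\label{lem:count}
In a minimal counterexample, every component $C$ of $B$ satisfies $m(C)\geq 2n(C)-5$.
\end{lemma}

\begin{proof}
Let $s=n(C)$. All adjacencies and distances in this proof refer to $B$. If $C$ is complete, we are done by \eqref{eq:binom}. Otherwise $C$ has non-adjacent vertices $a$ and $b$ with a common neighbor $c$. Let $C'=C-\{a,b\}$.

Every vertex of $C'$ is adjacent to $a$ or $b$. If not, then since $C$ is connected, some vertex $v$ of $C'$ is adjacent to neither and is at distance two from one of them, say $a$. Then $(z_0,z_1,z_2)=(a,b,v)$ contradicts Lemma~\ref{lem:triple}. As $c$ is adjacent to both $a$ and $b$, it follows that at least $s-1$ edges join $\{a,b\}$ to $C'$.

The graph $C'$ has at most two components. If not, choose $v$ and $w$ so that $c,v,w$ lie in three different components of $C'$. These vertices are independent, and each of $v$ and $w$ shares the neighbor $a$ or $b$ with $c$. This again contradicts Lemma~\ref{lem:triple}. Hence $m(C')\geq n(C')-2=s-4$, and so $m(C)\geq(s-1)+(s-4)=2s-5$.
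\end{proof}

\section{Proof of the main result}
\label{sec:main}

We now show that a minimal counterexample would satisfy the hypotheses of Lemma~\ref{lem:orientation}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ is a minimal counterexample. A tree has one edge fewer than it has vertices, and any other connected graph has at least as many edges as vertices. Since $m(B)\leq n-5$, at least five components are trees. By Lemma~\ref{lem:count} each of these has at most four vertices, so two of them, $T$ and $U$, have the same order.

Let $W=V\setminus(T\cup U)$ and $r=|W|$. Then $B[W]$ has at least three components. The trees $T$ and $U$ together have $n-r-2$ edges, so
\[
m(B[W])\leq r-3 .
\]
Write $r=2k+\sigma$ with $k\geq1$ and $\sigma\in\{1,2\}$. Let $C$ be a component of $B[W]$ of maximum order, and let $s=n(C)$. Lemma~\ref{lem:count} gives $2s-5\leq r-3$, that is,
\begin{equation}\label{eq:largest}
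s\leq\lfloor r/2\rfloor+1=k+\sigma .
\end{equation}
If $D$ is any other component of $B[W]$, then $2n(D)\leq n(D)+s\leq r-1\leq 2k+1$, because there is a third component. Hence
\begin{equation}\label{eq:others}
n(D)\leq k .
\end{equation}

List the vertices of $W$ one component after another, beginning with $C$. This sequence is grouped. Let $S$ be the set of its first $\sigma$ terms, and call the following terms $x_1,\ldots,x_k,y_1,\ldots,y_k$. By \eqref{eq:largest}, no $y_i$ lies in $C$. By \eqref{eq:others}, no component other than $C$ contains two terms whose positions differ by $k$ or more. So condition (i) of Lemma~\ref{lem:orientation} holds, however the vertices of $C$ are ordered. For condition (ii) we distinguish two cases.

\smallskip\noindent
{\sc Case 1:} $s<k+\sigma$.\\
Then $x_k\notin C$, and $x_k$ stands at least $k$ positions after each vertex of $S$. So the component of $x_k$ does not meet $S$, and $x_k$ is a red neighbor of every vertex of $S$.

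\smallskip\noindent
{\sc Case 2:} $s=k+\sigma$.\\
Then $C=S\cup\{x_1,\ldots,x_k\}$, and by \eqref{eq:binom},
\[
m(C)\leq r-3=2s-3-\sigma\leq\binom s2-\sigma .
\]
Hence we can choose $\sigma$ distinct red edges with both ends in $C$. As $\sigma\leq2$, each chosen edge has an end that lies on no other chosen edge. Pick one such end from each, and reorder $C$ so that these $\sigma$ vertices form $S$. The opposite ends then lie in $\{x_1,\ldots,x_k\}$, so (ii) holds.

\smallskip
In both cases Lemma~\ref{lem:orientation} gives an orientation of $G$ of diameter two. This contradiction proves the theorem.
\end{proof}

\section{Open Problem}

The authors of \cite{CCDS} asked for the least size that forces a bridgeless connected graph of order $n$ to have an orientation of diameter at most $d$. Boriboon and Kittipassorn \cite{BorKit} conjectured that the answer is $\binom{n-d}{2}+n+2$ for $2\leq d\leq n-2$, and proved this for $d=n-2\geq3$. Theorem~\ref{thm:main} and the example preceding it give the case $d=2$, $n\geq5$. As far as we know, the range $3\leq d\leq n-3$ remains open.

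\begin{thebibliography}{9}

\bibitem{Ai}
J.~Ai, Y.~Chen, Y.~Feng, H.~Lei, J.~Lin, Z.~Ren, X.~Wang and R.~Zheng,
An asymptotically tight bound on oriented diameter,
arXiv:2610.09648 (2026).

\bibitem{BorKit}
S.~Boriboon and T.~Kittipassorn,
A size condition for small diameter orientable graphs,
arXiv:2508.17569 (2025).

\bibitem{ChvTho}
V.~Chv\'atal and C.~Thomassen,
Distances in orientations of graphs,
J. Combin. Theory Ser. B 24 (1978), 61--75.

\bibitem{CCDS}
G.~Cochran, \'E.~Czabarka, P.~Dankelmann and L.~Sz\'ekely,
A size condition for diameter two orientable graphs,
Graphs Combin. 37 (2021), 527--544; arXiv:1808.08996.

\bibitem{CDS}
\'E.~Czabarka, P.~Dankelmann and L.~A.~Sz\'ekely,
A degree condition for diameter two orientability of graphs,
Discrete Math. 342 (2019), 1063--1065.

\bibitem{KohTan}
K.~M.~Koh and B.~P.~Tan,
The minimum diameter of orientations of complete multipartite graphs,
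Graphs Combin. 12 (1996), 333--339.

\bibitem{KohTay}
K.~M.~Koh and E.~G.~Tay,
Optimal orientations of graphs and digraphs: a survey,
Graphs Combin. 18 (2002), 745--756.

\bibitem{Rob}
H.~E.~Robbins,
A theorem on graphs, with an application to a problem of traffic control,
Amer. Math. Monthly 46 (1939), 281--283.

\end{thebibliography}

\end{document}
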